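\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\numberwithin{equation}{section}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The simple roots of a superstring on a torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
The physical states of a compactified 10 dimensional superstring form a generalized Kac-Moody superalgebra. Its simple roots were known for the unimodular torus, where they all have norm zero. For every other torus we show that a timelike vector whose length exceeds an absolute constant is a simple root unless it has inner product $-1$ with a lattice vector of norm zero, and we find the order of growth of the multiplicities. For the sublattices of $II_{9,1}$ we determine all simple roots.

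\section{Introduction}

Scheithauer \cite{S1} attached to every even lattice $L$ of signature $(9,1)$ a generalized Kac-Moody superalgebra $G(L)$, the space of physical states of a chiral superstring with momentum lattice $L$. He calculated the root multiplicities for all $L$, but the simple roots only for the unimodular lattice $II_{9,1}$. There a product formula of Borcherds (\cite{B2}, Example 13.7) shows that they are the positive roots of norm zero. In this paper we treat all other lattices. They behave in the opposite way: nearly every positive root is simple.

To state the results let $|\al|$ be the length of a timelike vector $\al\in L$ and $m=m(\al)$ the smallest value of $|(\al,\gamma)|$ on the nonzero vectors $\gamma\in L$ of norm zero. If $m=1$ then $\al$ is never simple. We prove that there is a constant $R$, the same for all lattices $L\not\cong II_{9,1}$, such that every positive timelike $\al$ with $m\geq 2$ and $|\al|\geq R$ is a simple root. Its multiplicity as a simple root has the order of magnitude
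\[ m^{-4-\theta}\,|\al|^{-3/2}\exp\big(2\pi|\al|\sqrt{1-1/m}\,\big)\, ,\qquad \theta=|\det L|^{-1/2}. \]
If $L$ is a proper sublattice of $II_{9,1}$ we need no bound on $|\al|$. Then there is exactly one exception, an orbit of vectors of norm $-4$ in $II_{1,1}\oplus D_8$. We also obtain a converse of Scheithauer's theorem. The lattice $II_{9,1}$ is the only one without timelike simple roots and the only one whose denominator function is an automorphic form.

We expect that there are no further exceptions for any lattice, but we do not prove this. For lattices not contained in $II_{9,1}$ the vectors of length less than $R$ remain undecided. They give rise to finitely many configurations altogether. We have not computed $R$.

The proofs use three arguments. For sublattices we exploit that the positive part of $G(L)$ is nearly free. For a fixed lattice we show that the simple zero of Borcherds' product turns into a branch point of order $\theta$, and this point governs the Fourier coefficients. For lattices of large determinant the roots are so sparse that a recursion for the coefficients can be solved approximately, with constants independent of the lattice.

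The closest earlier work after \cite{S1} is \cite{BGGN} and \cite{BGN}, where timelike simple roots of the subcritical bosonic string on $II_{1,1}$ and $II_{9,1}$ are calculated. The fake monster superalgebra has been twisted in \cite{S2}, other internal theories are used in \cite{HPV} and \cite{HPPV}, and the superalgebras belonging to automorphic products of singular weight on lattices splitting two hyperbolic planes are described in \cite{SWW}. As far as we know the simple roots of $G(L)$ have not been determined for any other lattice $L$ of rank 10. Several of our tools are borrowed. Free subalgebras of generalized Kac-Moody algebras were studied by Jurisich \cite{J}, and Proposition \ref{sub} uses a variant of the Magnus embedding. The invariant $m$ is familiar from Enriques surfaces (\cite{C}). Locating the singularities of an infinite product by the circle method is due to Borcherds \cite{B1}, and the expansion of such a product at a cusp is as in \cite{GN}. We extract coefficients as in \cite{FO}, and Lemma \ref{conv} is modelled on renewal theory (cf.\ \cite{GL}).

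The paper is divided as follows.

In section 2 we express the multiplicities of the simple roots by the denominator function.

In section 3 we compare the simple roots of a lattice with those of a sublattice.

In section 4 we expand the denominator function at a cusp and derive an asymptotic formula for a fixed lattice.

In section 5 we prove the uniform estimate for large determinants.

In the last section we put these results together.

\section{The Lie superalgebra of physical states}

In this section we fix the notation, quote what we need from \cite{S1} and deal with the null vectors and the vectors with $m=1$.

\subsection{Definitions and properties}

Let $L$ be an even lattice of signature $(9,1)$ and $\theta=|\det L|^{-1/2}$. We write $L^+$ for the set of nonzero lattice vectors in the closure of the positive cone. An element $\al$ of $L^+$ is called null if $\al^2=0$ and timelike otherwise, and we put $|\al|=\sqrt{-\al^2}$. Two elements of $L^+$ are orthogonal only if they are proportional null vectors. Null vectors exist by Meyer's theorem, so that for timelike $\al$ we can define
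\[ m(\al)=\min\{ -(\al,\gamma)\, |\, \gamma\in L^+ \mbox{ null}\}\, . \]
Write $\e(x)=e^{2\pi i x}$, $q=\e(\tau)$ and
\[ f(\tau)=\sum_{n\geq 0} c(n)q^n=8\prod_{k\geq 1}\left(\frac{1+q^k}{1-q^k}\right)^8 . \]
This is a modular form of weight $-4$ for $\Gamma_0(2)$. The circle method (cf.\ \cite{Z}) gives
\begin{equation}\label{rad}
2c(n)=(2n)^{-11/4}e^{2\pi\sqrt{2n}}\big(1+O(n^{-1/2})\big)\, .
\end{equation}
(The preprint of \cite{S1} has $n$ instead of $2n$ in the first factor.) The following is proved in section 5.5 of \cite{S1}.

\begin{thm}\label{sch}
The physical states $G(L)$ form a generalized Kac-Moody superalgebra graded by $L$. The positive roots are the elements $\al$ of $L^+$, and the even and the odd part of the root space of $\al$ both have dimension $c(-\frac12\al^2)$. For $L=II_{9,1}$ there are no timelike simple roots.
\end{thm}

Let $\n=\n(L)$ be the sum of the positive root spaces. There are no real roots. Hence $\n$ has homogeneous generators whose only relations say that two generators with orthogonal degrees supercommute (cf.\ \cite{R}). The generators form a basis of $\n/[\n,\n]$, and their degrees are the simple roots.

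\subsection{The denominator function}

The denominator function of $G(L)$ is
\[ \Phi=\prod_{\al\in L^+}\left(\frac{1-e^{\al}}{1+e^{\al}}\right)^{c(-\al^2/2)} . \]
We define numbers $\psi(\bt)$ by
\begin{equation}\label{log}
-\log\Phi=\sum_{\bt}\psi(\bt)e^{\bt}=\sum_{\al\in L^+}\ \sum_{r\geq 1\ \mathrm{odd}}\frac{2}{r}\,c(-\tfrac12\al^2)\,e^{r\al}\, .
\end{equation}

\begin{prop}\label{den}
Every null vector is a simple root of even and odd multiplicity $8$. A timelike vector $\al$ has the same multiplicity $s(\al)$ as an even and as an odd simple root. The coefficient of $e^{\al}$ in $\Phi$ is $-2s(\al)$, and $s(\al)$ is divisible by $8$.
\end{prop}
\pf
A null vector decomposes in $L^+$ only into multiples of itself. So the root spaces on a null ray are spanned by generators and form an abelian subalgebra. The enveloping algebra $U(\n)$ is the free product of the enveloping algebras of these subalgebras and the tensor algebra on the timelike generators. For a free product of connected graded algebras $1/\mathrm{ch}-1$ is the sum of the corresponding series of the factors. The character of $U(\n)$ is $1/\Phi$. Hence the coefficient of a timelike $e^{\al}$ in $\Phi$ is minus the number of generators of degree $\al$. The supercharacter of $U(\n)$ is $1$, so that the same argument shows that there are as many even as odd generators. Finally $\Phi$ is the eighth power of a series congruent to $1$ mod $2$ and therefore congruent to $1$ mod $16$.
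\eop

\begin{prop}\label{one}
If $m(\al)=1$ then $s(\al)=0$.
\end{prop}
\pf
Let $\gamma$ be null with $(\al,\gamma)=-1$ and let $n=-\frac12\al^2>0$. In a decomposition of $\al$ in $L^+$ all summands but one are multiples of $\gamma$. The remaining one is $\al-k\gamma$ for some $k$ and has norm $-2(n-k)$. The multiples of $\gamma$ contribute the factor $8/f$ to $\Phi$, where $q=e^{\gamma}$. So $-2s(\al)$ is the coefficient of $q^n$ in $(8/f)(-2f)=-16$.
\eop

\section{Sublattices}

In this section we find the vectors that become simple roots when the lattice is made smaller.

\subsection{Passing to a sublattice}

Let $L\subset M$ be even lattices of signature $(9,1)$. The vertex algebra used in \cite{S1} for $L$ is the part of the one for $M$ with momenta in $L$, and the operators defining the cohomology and the bracket have momentum zero. Hence $\n(L)=\n(M)_L$, where the index $L$ denotes the sum of the homogeneous components with degree in $L$. For timelike $\al$ put
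\[ D_M(\al)=\{\bt\in M^+\, |\, \al-\bt\in M^+\}\, . \]

\begin{prop}\label{sub}
Let $\al\in L^+$ be timelike. If $D_M(\al)\subset L$ then $s_L(\al)=s_M(\al)$. Otherwise $s_L(\al)>0$.
\end{prop}
\pf
In the first case the derived algebras of $\n(L)$ and $\n(M)$ agree in degree $\al$.

Now suppose that some $\bt\in D_M(\al)$ is not in $L$. It is a sum of simple roots of $G(M)$. One of them, say $\delta$, is not in $L$, and it also lies in $D_M(\al)$. If $\delta$ is null we replace it by the largest vector on its ray that belongs to $D_M(\al)\setminus L$. Put $\mu=\al-\delta$. Then $\mu\notin L$, and $\mu$ is not orthogonal to $\delta$.

Fix an even generator $x$ of $\n(M)$ of degree $\delta$. Let $\fb$ be the Lie superalgebra defined by the other generators and their relations, and $U=U(\fb)$. Let $\fr\subset\fb$ be the span of the generators whose degrees are orthogonal to $\delta$. It is an abelian subalgebra, and it is zero if $\delta$ is timelike. Give the element $1$ of the $\fb$-module $P=U/U\fr$ the degree $\delta$. Sending $x$ to $1$ defines a graded homomorphism from $\n(M)$ onto the semidirect product $\fb\ltimes P$ with abelian ideal $P$. So $\n(L)$ maps onto $\fb_L\ltimes P_L$ and from there onto the abelian algebra $P_L/\fb_LP_L$. The component of degree $\al$ of this algebra is
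\[ W=\big(U/(\fb_LU+U\fr)\big)_{\mu}\, , \]
and it suffices to show that $W\neq 0$.

Write $\fr=\fr_L\oplus\fr'$, where $\fr'$ has no degrees in $L$. If $\nu$ is a degree of $\fr_L$ then $\mu-\nu$ is not in $M^+\cup\{0\}$, by the maximality of $\delta$. So $(U\fr_L)_{\mu}=0$ and we may replace $\fr$ by $\fr'$ in $W$. Order a homogeneous basis of $\fb$ so that it begins with a basis of $\fb_L$ and ends with a basis of $\fr'$. By the Poincar\'e-Birkhoff-Witt theorem the ordered monomials in the remaining basis elements form a basis of $U/(\fb_LU+U\fr')$. All basis elements of degree $\mu$ are among the remaining ones. Hence $\fb_{\mu}$ injects into $W$.

It remains to see that $\fb_{\mu}\neq 0$. Write $\mu=\delta_1+\ldots+\delta_r$ as a sum of simple roots of $G(M)$ with $r$ minimal. No two summands are orthogonal, for their sum would be null and hence simple. By Proposition \ref{den} each simple root has at least $8$ even generators. So we can choose even generators $y_i\neq x$ of degree $\delta_i$ with $y_i\neq y_1$ for $i>1$. They generate a free Lie algebra, in which $[y_r,\ldots[y_2,y_1]\ldots]$ is nonzero.
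\eop

\subsection{The lattice $II_{9,1}$}

Let $M=II_{9,1}$. Every primitive null vector $\gamma$ belongs to a splitting $M=II_{1,1}\oplus E_8$ with coordinates $(j,k,v)$ of norm $v^2-2jk$ and $\gamma=(0,1,0)$. We use the usual coordinates for $D_8\subset E_8$ and put $v_0=(2,0,\ldots,0)$.

\begin{prop}\label{gen}
Let $\al\in M^+$ be timelike with $m(\al)\geq 2$. Then $D_M(\al)$ generates $M$ unless $\al=(2,2,v_0)$ in suitable coordinates. In that case it generates the sublattice $II_{1,1}\oplus D_8$ of index $2$.
\end{prop}
\pf
Choose $\gamma$ with $-(\al,\gamma)=m=m(\al)$, so that $\al=(m,k,v)$. The automorphisms fixing $\gamma$ allow us to change $v$ by any element of $mE_8$. Since $E_8$ has covering radius $1$ we can assume that $v^2\leq m^2$. The vector $(1,0,0)$ is null, so that $k\geq m$. From $m(m-1)\geq\frac12m^2$ we see that $(1,0,0)$ and $(0,1,0)$ are in $D_M(\al)$.

For a root $r$ of $E_8$ the null vector $(1,1,r)$ is in $D_M(\al)$ if
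\[ 2(m-1)(k-1)\geq (v-r)^2 . \]
For $v=0$ this holds for all roots. For $v\neq 0$ it holds for all roots with $(v,r)>0$ provided that $2(m-1)(k-1)\geq v^2$. These roots generate $E_8$. Indeed, choose simple roots for which $v$ is dominant, and one of them, $r_1$, with $(v,r_1)>0$. The sum along any path in the Dynkin diagram starting at $r_1$ is a root that has positive inner product with $v$.

The inequality $2(m-1)(k-1)\geq v^2$ is true for $m\geq 4$ because $2(m-1)^2\geq m^2$, and for $m=3$ because then $v^2\leq 8$. For $m=2$ it fails only if $k=2$ and $v^2=4$. All vectors of norm $4$ in $E_8$ are conjugate to $v_0$.

Let $\al=(2,2,v_0)$. The elements of $D_M(\al)$ with first coordinate $0$ or $2$ are $\gamma$ and $\al-\gamma$. If $(1,a,w)$ is in $D_M(\al)$ then $w^2+(v_0-w)^2\leq 4$. So $w$ is $0$, $v_0$ or one of the $14$ roots with $(w,v_0)=2$. These roots all occur and generate $D_8$.
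\eop

\section{The expansion at a cusp}

In this section we calculate $s(\al)$ asymptotically for a fixed lattice. The two lemmas are uniform in the lattice and will be used again in section 5.

\subsection{The Fourier-Jacobi coefficients}

Let $\gamma\in L^+$ be a primitive null vector and $\gamma'\in L\otimes\R$ a vector of norm zero with $(\gamma,\gamma')=-1$. Let $V$ be their orthogonal complement. We write $(j,k,v)$ for $j\gamma'+k\gamma+v$ with $v\in V$ and call $j$ the level. The levels of the lattice vectors form a group $N\Z$. The components $v$ of the lattice vectors of level $j$ form a coset $K_j$ of an even lattice $K\cong(L\cap\gamma^{\perp})/\Z\gamma$. The dual lattice $K^*$ has covolume $N\theta$.

We substitute $e^{(j,k,v)}=p^j\e(k\tau+(v,z))$ with $z\in V$. Then
\[ \Phi=\Phi_0(\tau)\exp\Big(-\sum_{j>0}\phi_jp^j\Big),\qquad
\phi_j=\sum_{v\in K_j}\phi_{j,v}(\tau)\,\e((v,z)), \]
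where $\Phi_0=8/f$ and $j$ runs over $N\Z$. The transformation formula of the eta function gives
\begin{equation}\label{trans}
2f(\tau)=\tau^4\,\e\Big(\frac1{2\tau}\Big)h(-1/\tau),\qquad
h(\tau)=\prod_{k\geq 1}\frac{(1-q^{k/2})^8}{(1-q^k)^{16}}\, .
\end{equation}
We fix $T>0$ and consider $\tau=x+it$ with $|x|\leq\frac12$ and $0<t\leq T$. Put
\[ X=\frac{j}{t}\, ,\qquad u=\frac{x^2}{x^2+t^2}\, ,\qquad
\kappa=\min\Big(\frac34,\frac1{1+4T^2}\Big). \]
Then $X\geq 1/T$ and $\mathrm{Im}(-1/\tau)=(1-u)/t$. We have
\begin{equation}\label{phi0}
\Phi_0(\tau)=O\big(t^{-4}e^{-\pi(1-u)/t}\big).
\end{equation}
If $(1-u)/t\geq 1$ this follows from (\ref{trans}). Otherwise it follows from the bound $O(t^{-4})$, which holds because $\Phi_0=(\sum(-1)^kq^{k^2})^8$.

\begin{lem}\label{fj}
With constants depending only on $T$ we have
\begin{align}
\phi_{j,v}&=O\big(Xe^{\pi X(1-3u/4)-\pi v^2/X}\big),\label{fj1}\\
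\phi_{j,v}&=\frac{\tau^4}{j^5}\,h(-j/\tau)\,\e\Big(\frac{j}{2\tau}+\frac{v^2\tau}{2j}\Big)
+O\big(Xe^{\pi X(1-\kappa)-\pi v^2/X}\big).\label{fj2}
\end{align}
\end{lem}
\pf
For fixed $j$ and $v$ the number $jk-\frac12v^2$ runs over a residue class $n_v$ mod $j$. So the terms with $r=1$ in (\ref{log}) contribute
\[ \frac2j\sum_{l \bmod j}\e\Big(-\frac{ln_v}{j}\Big)f\Big(\frac{\tau+l}{j}\Big)\e\Big(\frac{v^2\tau}{2j}\Big). \]
By (\ref{trans}) the summand with $l=0$ is the main term of (\ref{fj2}).

If $\mathrm{Im}\,\tau'\leq T$ then moving $\tau'$ into the fundamental domain of $SL_2(\Z)$ shows that $f(\tau')=O(e^{\pi H})$, where $H$ is the maximum of $\mathrm{Im}\,\tau'/|c_1\tau'+c_2|^2$ over the integers $c_1\geq 1$ and $c_2$. For $\tau'=(\tau+l)/j$ this quotient is
\[ \frac{jt}{|c_1\tau+c_1l+c_2j|^2}\, . \]
For $c_1\geq 2$ it is at most $X/4$. For $c_1=1$ it is at most $X(1-u)$, and at most $X(1-\kappa)$ if $l\not\equiv 0$ mod $j$.

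There are at most $TX$ values $r\geq 3$ that contribute. Each gives at most $f(ir^2/X)e^{-\pi v^2/X}$ in absolute value, and $f(ir^2/X)=O(e^{\pi X/9})$.
\eop

\subsection{The Fourier integral}

Let $\al$ be timelike of level $m\geq 2$. We choose $\gamma'$ in the plane spanned by $\al$ and $\gamma$, so that $\al=(m,k,0)$. We put
\begin{equation}\label{tY}
t=\frac{\sqrt{m(m-1)}}{|\al|}\, ,\qquad Y=\frac{m-1}{t}=2kt=|\al|\sqrt{1-1/m}
\end{equation}
and assume that $t\leq T$. Note that $m$ and $1/t$ are $O(Y)$. Let $E_m(\tau,z)$ be the coefficient of $p^m$ in $\Phi/\Phi_0$ and $E_{m,0}(\tau)$ its mean value over $z\in V/K^*$. By Proposition \ref{den}
\begin{equation}\label{int}
-2s(\al)=\int_{-1/2}^{1/2}\Phi_0(\tau)E_{m,0}(\tau)\,\e(-k\tau)\,dx\, .
\end{equation}

We need a simple consequence of Cauchy's estimate. Suppose that $a_j=O(X^5e^{\nu X})$ and let $\eta>0$ be fixed. Then $\sum a_jp^j$ is bounded on the circle $|p|=e^{-(\nu+\eta)/t}$, uniformly for $t\leq T$. Hence
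\begin{equation}\label{cauchy}
\mbox{the coefficient of $p^m$ in }\exp\Big(-\sum a_jp^j\Big)\mbox{ is }O(e^{(\nu+\eta)m/t})\, .
\end{equation}

\begin{lem}\label{minor}
For every $\delta>0$ the part of the integral (\ref{int}) with $u\geq\delta$ is $O(e^{(2\pi-\ep)Y})$. Here $\ep>0$ and the implied constant depend only on $T$ and $\delta$.
\end{lem}
\pf
The points of $K_j$ have distance at least $\sqrt2$, so that
\begin{equation}\label{gauss}
\sum_{v\in K_j}e^{-\pi v^2/X}=O(X^4)\, .
\end{equation}
By (\ref{fj1}) we can apply (\ref{cauchy}) with $\nu=\pi(1-3u/4)$ and $\eta=\pi\delta/8$. Together with (\ref{phi0}) this bounds the integrand by a multiple of
\[ t^{-4}\exp\Big(2\pi Y+\frac{\pi u}{t}-\frac{\pi m}{t}\Big(\frac{3u}{4}-\frac{\delta}{8}\Big)\Big)
\leq t^{-4}e^{2\pi Y-\pi\delta Y/8}\, . \]
In the last step we have used $m\geq 2$.
\eop

\subsection{The asymptotic formula}

Now let $L$ be a fixed lattice that is not unimodular, so that $0<\theta<1$. In this subsection the constants may depend on $L$, $\gamma$ and $T$.

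\begin{prop}\label{asym}
For timelike $\al$ of level $m\geq 2$ with $t\leq T/2$ we have
\[ s(\al)=\frac{8A_0}{N\theta}\left|\binom{\theta}{m/N}\right|\frac{t}{m^4\sqrt Y}\,e^{2\pi Y}\big(1+O(Y^{-1/2})\big)\, . \]
The number $A_0$, which is defined in the proof, lies between two positive constants.
\end{prop}
\pf
Choose $v_j\in K_j$ and put $g_{\lambda}=\e\big((1-(z-\lambda)^2)/(2\tau)\big)$ for $\lambda\in K^*$. Poisson summation of (\ref{fj2}) together with (\ref{gauss}) gives
\begin{equation}\label{poisson}
\phi_j=\frac{N\theta}{j}\,h(-j/\tau)\sum_{\lambda\in K^*}\e((\lambda,v_j))\,g_{\lambda}^j+O\big(X^5e^{\pi X(1-\kappa)}\big)\, .
\end{equation}
We have $|g_{\lambda}|^j=\exp\big(\pi X(1-u)(1-(z-\lambda)^2)\big)$. Fix $\delta\leq\kappa/4$ so small that $\lambda^2\geq 16\delta$ for all nonzero $\lambda\in K^*$. We let $z$ run over the Voronoi cell of $K^*$ around $0$. By Lemma \ref{minor} we only have to consider $u\leq\delta$.

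If $z^2\geq\delta$ then $(z-\lambda)^2\geq\delta$ for all $\lambda$, and (\ref{poisson}) shows that $\phi_j=O(X^5e^{\pi X(1-u-\delta/4)})$. As in Lemma \ref{minor} this region contributes $O(e^{(2\pi-\ep)Y})$.

Let $u\leq\delta$ and $z^2\leq\delta$ and write $g=g_0$. Then $|g|^j\geq e^{\pi X(1-2\delta)}$ and $|g_{\lambda}/g|^j\leq e^{-\pi X\lambda^2/4}$. Furthermore $h(-j/\tau)=1+O(e^{-\pi X/2})$. Hence
\[ \phi_j=g^j\Big(\frac{N\theta}{j}+\ep_j\Big)\, ,\qquad \ep_j=O(e^{-2\ep X}) \]
for some $\ep>0$. Differentiation in $z$ multiplies the terms making up $\ep_j$ by $O(X|\lambda|)$ or $O(X+|v|)$. So we can assume that the gradient of $\ep_j$ satisfies the same bound. We obtain
\begin{equation}\label{branch}
\Phi=\Phi_0\cdot\big(1-(gp)^N\big)^{\theta}H(gp)\, ,\qquad H(y)=\exp\Big(-\sum\ep_jy^j\Big).
\end{equation}
By (\ref{cauchy}) the coefficients of $H$ satisfy $H_j=O(e^{-\ep j/t})$.

Write $(1-y^N)^{\theta}=\sum B_jy^j$, with $B_j=0$ for $j<0$. For positive multiples $j$ of $N$ the number $B_j$ is negative and of order $j^{-1-\theta}$, and
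\[ B_{m-j}/B_m=1+O(j^3/m)\, . \]
For $j\leq m/2$ this follows from $B_{i-N}/B_i=1+O(1/i)$, and for $j>m/2$ from $|B_m|^{-1}=O(m^2)$. Since $\sum_{j>0}j^3e^{-\ep j/t}=O(t)$ we get
\[ E_m=g^m\sum_j H_jB_{m-j}=g^mB_m\big(H(1)+O(1/Y)\big)\, . \]

Put $A(\tau,z)=H(1)/h(-1/\tau)$ and $A_0=A(it,0)$. At $\tau=it$, $z=0$ the $\ep_j$ are real and $\sum|\ep_j|$ is bounded, so that $A_0$ lies between two positive constants. The function $A$ and its gradient in $z$ are bounded. It is holomorphic in $\tau$, and our bounds hold on a disc around $it$ whose radius is a fixed multiple of $t$. Hence
\[ A(\tau,z)=A_0+O(|x|/t+|z|)\, . \]
By (\ref{trans}) the remaining part of (\ref{int}) is
\[ \frac{16B_m}{N\theta}\iint\tau^{-4}\big(A(\tau,z)+O(1/Y)\big)\,\e\Big(\frac{m-1-mz^2}{2\tau}-k\tau\Big)\,dz\,dx\, . \]
We substitute $x=t\xi/\sqrt Y$ and $z=\sqrt{t/m}\,\omega$. Then $\tau=it\sigma$ with $\sigma=1-i\xi/\sqrt Y$, and
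\begin{equation}\label{saddle}
\e\Big(\frac{m-1-mz^2}{2\tau}-k\tau\Big)=e^{2\pi Y}e^{-\pi(\xi^2+\omega^2)/\sigma}\, .
\end{equation}
The real part of $1/\sigma$ is $1-u\geq\frac12$, and the region of integration contains a ball whose radius is a fixed multiple of $\sqrt Y$. So the double integral equals
\[ A_0\,t\,m^{-4}Y^{-1/2}e^{2\pi Y}\big(1+O(Y^{-1/2})\big)\, . \]
The terms $O(e^{(2\pi-\ep)Y})$ are absorbed in the error.
\eop

The product $\Phi$ defines a holomorphic function on an open part of the tube domain over the positive cone.

\begin{prop}\label{notaut}
If $L$ is not unimodular then $\Phi$ has no meromorphic continuation to the tube domain.
\end{prop}
\pf
Fix $\tau=it$ and $z=0$, so that $g=e^{\pi/t}$. The points with $0<|p|<1$ belong to the tube domain, and the product converges absolutely for $|p|<1/g$. The function $H$ in (\ref{branch}) is holomorphic and nonzero on a disc of radius greater than $1$. So $\Phi$ has a branch point at $p=1/g$.
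\eop

\section{Lattices of large determinant}

In this section we show that for small $\theta$ the coefficients of $\Phi$ are nonzero beyond a bound that does not depend on the lattice.

\subsection{A convolution lemma}

Let $d$ be $8$ or $9$ and $\Delta$ a discrete subgroup of $\R\times\R^d$. Let $\Gamma$ be the set of $\bt=(X,v)$ in $\Delta$ with $X\geq X_0$, where $X_0\geq 2$. Fix $\Lambda>0$ and a complex number $\sigma$ with $|\sigma-1|\leq\frac12$, and put
\[ w(\bt)=\Lambda X^{-1-d/2}e^{-|v|/\sqrt X}\, . \]
We consider a complex function $a$ on $\Gamma$ and assume that
\begin{gather}
\big|a(\bt)-\Lambda\sigma^{d/2}X^{-1-d/2}e^{-\pi\sigma v^2/X}\big|\leq C_0X^{-1/2}w(\bt)\, ,\label{ha}\\
\sum_{\bt\in\Gamma,\ Z\leq X\leq 2Z}\Lambda X^{-1-d/2}e^{-|v|/(5\sqrt X)}\leq\eta\qquad\mbox{for all }Z>0\, .\label{hb}
\end{gather}
Define $b$ and $P$ by
\[ \exp\Big(-\sum_{\bt\in\Gamma}a(\bt)e^{\bt}\Big)=1+\sum_{\bt\in\Gamma}b(\bt)e^{\bt}\, ,\qquad
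P(Z)=1+\sum_{X\leq Z}b(\bt)\, . \]
All sums converge absolutely by (\ref{ha}) and (\ref{hb}).

\begin{lem}\label{conv}
There are positive constants $C_1$ and $\eta_0$ depending only on $C_0$ such that for $\eta\leq\eta_0$
\begin{align}
|b(\bt)+P(X/2)a(\bt)|&\leq C_1\eta\,|P(X/2)|\,w(\bt)\, ,\label{c1}\\
|P(Z')-P(Z)|&\leq C_1\eta\,|P(Z)|\qquad\mbox{for }Z\leq Z'\leq 2Z\, .\label{c2}
\end{align}
Moreover $Z^{-1/10}\leq|P(Z)|\leq Z^{1/10}$ for $Z\geq 1$.
\end{lem}
\pf
The letter $C$ denotes constants depending only on $C_0$. By (\ref{ha}) we have $|a|\leq C_2w$. For $X<2X_0$ the left hand side of (\ref{c1}) is zero. So let $X\geq 2X_0$ and assume by induction that
\begin{equation}\label{ind}
|b(\bt')|\leq(C_2+1)\,|P(X'/2)|\,w(\bt')
\end{equation}
for all $\bt'=(X',v')$ with $X'\leq X-X_0$. In this range (\ref{hb}) shows that the left hand side of (\ref{c2}) is at most $C\eta$ times the supremum of $|P|$ on $[Z/2,Z]$. Since $P=1$ below $X_0$, an induction over dyadic intervals gives (\ref{c2}) in the same range if $\eta$ is small. It follows that
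\[ |P(X'/2)|\leq C(X/X')^{1/10}|P(X/2)|\qquad\mbox{for }X'\leq X\, . \]

Write $\bt''=\bt-\bt'=(X'',v'')$. Applying the derivation $e^{\bt}\mapsto Xe^{\bt}$ to the definition of $b$ gives $Xb(\bt)=-Xa(\bt)-\sum b(\bt')X''a(\bt'')$, where $\bt'$ and $\bt''$ are in $\Gamma$. If $\bt'\in\Gamma$ and $X'\leq X/2$ then $\bt''$ is automatically in $\Gamma$. Therefore
\begin{align*}
-X\big(b(\bt)+P(X/2)a(\bt)\big)&=\sum_{X'\leq X/2}b(\bt')\big(X''a(\bt'')-Xa(\bt)\big)\\
&\quad+\sum_{X'>X/2}b(\bt')X''a(\bt'')\, .
\end{align*}
In the first sum (\ref{ha}) and the mean value theorem give
\[ |X''a(\bt'')-Xa(\bt)|\leq CXw(\bt)\,e^{|v'|/\sqrt X}\,\frac{\sqrt{X'}+|v'|}{\sqrt X}\, . \]
Since $1-1/\sqrt2>1/5$ this sum is bounded by
\[ CX|P(X/2)|\,w(\bt)\sum_{X'\leq X/2}\Big(\frac{X'}{X}\Big)^{2/5}\Lambda X'^{-1-d/2}e^{-|v'|/(5\sqrt{X'})}\, . \]
In the second sum $w(\bt')\leq Cw(\bt)e^{|v''|/\sqrt X}$, so that it is bounded by
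\[ CX|P(X/2)|\,w(\bt)\sum_{X''<X/2}\frac{X''}{X}\,\Lambda X''^{-1-d/2}e^{-|v''|/(5\sqrt{X''})}\, . \]
We split the last two sums into dyadic ranges. By (\ref{hb}) both are at most $C\eta$. This proves (\ref{c1}), which implies (\ref{ind}) for $\bt$ once $C_1\eta\leq 1$. The last statement follows from (\ref{c2}).
\eop

To verify (\ref{hb}) we use Blichfeldt's inequality (cf.\ \cite{HW}). It says that a convex body in $\R^n$ containing $n+1$ affinely independent points of a lattice of covolume $1$ contains at most $n!\,\mathrm{vol}+n$ lattice points. Consider a lattice in $\R^n$ whose nonzero vectors have length at least $l$, and a convex body $B$ containing $0$. By Minkowski's theorem the covolumes of the sublattices are bounded below in terms of $n$ and $l$. We apply the inequality in the span of the lattice points of $B$ and find that their number is
\begin{equation}\label{count}
O\big(\mathrm{vol}(B)/\mathrm{covol}+S\big)\, .
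\end{equation}
Here $S\geq 1$ is a bound for the volumes of the sections of $B$ by proper subspaces, and the constant depends only on $n$ and $l$.

\subsection{The uniform estimate}

\begin{prop}\label{unif}
There are absolute constants $\theta_0>0$ and $R_0$ such that $s(\al)>0$ whenever $\theta\leq\theta_0$, $m(\al)\geq 2$ and $|\al|\geq R_0$.
\end{prop}
\pf
It suffices to show that $s(\al)\neq 0$. Put $m=m(\al)$. We distinguish two cases according to an absolute constant $t_0\leq\frac15$, which will be chosen in the first case.

{\em First case:} $m\leq t_0|\al|$. We use the notation of section 4 for a null vector $\gamma$ with $(\al,\gamma)=-m$. Then $t\leq t_0$. We take $T=\frac14$, so that $\kappa=\frac34$. Let $\tau=it\sigma$ with $|\sigma-1|\leq\frac1{10}$, let $\Delta$ be the set of $(X,v)=(j/t,v)$ with $v\in K_j$, and put
\[ a(X,v)=\e\Big(-\frac{j}{2\tau}\Big)\phi_{j,v}(\tau)\, ,\qquad d=8\, ,\qquad\Lambda=X_0=1/t\, . \]
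Since $u\leq\frac1{100}$, formula (\ref{fj2}) gives
\[ a(X,v)=\Lambda\sigma^4X^{-5}e^{-\pi\sigma v^2/X}\big(1+O(e^{-X})\big)+O\big(e^{-X-v^2/X}\big)\, . \]
So (\ref{ha}) holds with an absolute constant. By (\ref{count}), applied to the differences, a ball of radius $r\sqrt X$ with $r\geq 1$ contains $O(r^8(N\theta X^4+X^{7/2}))$ points of $K_j$. Hence level $j$ contributes $O((N\theta+X^{-1/2})/j)$ to (\ref{hb}). As $j$ is a multiple of $N$ we can take $\eta=O(\theta+t_0^{1/2})$. We fix $t_0$ and require $\theta_0$ to be so small that $\eta\leq\eta_0$ and $C_1\eta\leq\frac14$.

We have $E_{m,0}(\tau)=\e(m/(2\tau))\,b(m/t,0)$. So Lemma \ref{conv} and (\ref{trans}) show that
\[ \Phi_0(\tau)E_{m,0}(\tau)=-16m^{-5}A(\tau)\,\e\Big(\frac{m-1}{2\tau}\Big)\, , \]
where $A$ is holomorphic and $Y^{-1}\leq|A|\leq Y$ on the disc $|\sigma-1|\leq\frac1{10}$ if $Y$ is large. The Borel-Carath\'eodory inequality, applied to $\log A$, gives
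\[ A(\tau)=A(it)\exp\big(O(|\sigma-1|\log Y)\big)\qquad\mbox{for }|\sigma-1|\leq\tfrac1{20}\, . \]
We evaluate the part $|x|\leq t/20$ of (\ref{int}) by (\ref{saddle}) with $z=0$. There $|\sigma-1|=|\xi|/\sqrt Y$, so that the integral of $e^{-\pi\xi^2/\sigma}A(\tau)/A(it)$ over $\xi$ tends to $1$ uniformly as $Y\to\infty$. The rest of (\ref{int}) is bounded by Lemma \ref{minor}. We obtain
\[ s(\al)=8m^{-5}tY^{-1/2}A(it)\,e^{2\pi Y}(1+o(1))+O(e^{(2\pi-\ep)Y})\, . \]
This is nonzero if $Y$ exceeds an absolute constant.

{\em Second case:} $m>t_0|\al|$. We write the elements of $\Delta=L$ as $\bt=X\al/|\al|+v$ with $v\perp\al$. For the Euclidean norm $X^2+v^2$ the lattice has covolume $1/\theta$. Its nonzero vectors have length at least $t_0$, because either $X^2+v^2\geq|\bt^2|\geq 2$ or $\pm\bt$ is null and $|X|\geq m/|\al|$. Put
\[ a(\bt)=\psi(\bt)e^{-2\pi X}\, ,\qquad d=9\, ,\qquad\Lambda=\sigma=1\, . \]
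Outside $L^+$ the function $a$ vanishes. On $L^+$ we have $|v|\leq X$ and
\[ \psi(\bt)=2c(-\tfrac12\bt^2)+O\big(Xe^{2\pi|\bt|/3}\big)\, ,\qquad |\bt|=\sqrt{X^2-v^2}\leq X-\frac{v^2}{2X}\, . \]
For large $X$ and $|v|\leq X^{3/5}$ it follows from (\ref{rad}) that
\[ a(\bt)=X^{-11/2}e^{-\pi v^2/X}\Big(1+O\big((1+v^2/X)^2/X\big)\Big)\, . \]
For $|v|>X^{3/5}$ we have $a(\bt)=O(Xe^{-\pi v^2/X})$. So (\ref{ha}) holds for all $X\geq 1$ with an absolute constant. By (\ref{count}) the cylinder $|X|\leq 2Z$, $|v|\leq r\sqrt Z$ with $r,Z\geq 1$ contains $O(r^9(\theta Z^{11/2}+Z^5))$ lattice points. Hence the sum in (\ref{hb}) is $O(\theta+Z^{-1/2})$. Therefore we can take $\eta=O(\theta+X_0^{-1/2})$, and
\[ \mu=\sum_{X<X_0}a(\bt)=O(1+\theta\log X_0)\, . \]
We will ensure that $\theta\log X_0\leq 1$. Then $\mu$ is bounded by an absolute constant $\mu_0$.

Define $b_0$ by $\exp(-\sum_{X<X_0}a(\bt)e^{\bt})=\sum b_0(\bt)e^{\bt}$. It is supported on $L^+\cup\{0\}$ and satisfies
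\[ \sum b_0(\bt)=e^{-\mu}\, ,\qquad\sum|b_0(\bt)|\leq e^{\mu}\, ,\qquad
\sum|b_0(\bt)|e^{X}\leq\exp(\mu e^{X_0})\, . \]
With $b(0)=1$ and $b=0$ outside $\Gamma\cup\{0\}$ we have
\[ -2s(\al)e^{-2\pi|\al|}=\sum_{\bt}b_0(\bt)\,b(\al-\bt)\, . \]
Let $P=P(|\al|/2)$. For the terms with $X\leq|\al|^{1/4}$ Lemma \ref{conv} gives
\[ b(\al-\bt)=-P\,|\al|^{-11/2}\big(1+O(\eta)+o(1)\big) \]
as $|\al|\to\infty$. The same lemma shows that $b$ is bounded, so that for fixed $X_0$ the other terms contribute $O(\exp(-|\al|^{1/4}))$. Since $|P|\geq|\al|^{-1/10}$ we get
\[ 2s(\al)e^{-2\pi|\al|}=P\,|\al|^{-11/2}\big(e^{-\mu}+O(\eta e^{\mu})+o(1)\big)\, , \]
where the $o(1)$ is uniform in $L$. We choose $\eta\leq\eta_0$ so small that the second term in the bracket is at most $\frac12e^{-\mu_0}$. Then we choose $X_0$ large and $\theta_0$ small enough for this $\eta$ and for $\theta_0\log X_0\leq 1$. The bracket is now nonzero if $|\al|$ exceeds an absolute constant.
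\eop

\section{The main theorems}

In this section we collect our results on the simple roots.

\begin{thm}\label{main}
There is a constant $R$ with the following property. Let $L$ be any even lattice of signature $(9,1)$ that is not unimodular, and $\theta=|\det L|^{-1/2}$. Then
\begin{enumerate}
\item
The null vectors are simple roots of $G(L)$ of even and odd multiplicity $8$.
\item
A timelike vector $\al$ with $m(\al)=1$ is not a simple root.
\item
Every timelike vector $\al$ with $m=m(\al)\geq 2$ and $|\al|\geq R$ is a simple root.
\item
For the vectors in 3.\ the even and odd multiplicity $s(\al)$ lies between two positive multiples, depending only on $L$, of
\[ m^{-4-\theta}\,|\al|^{-3/2}\exp\big(2\pi|\al|\sqrt{1-1/m}\,\big)\, . \]
\end{enumerate}
\end{thm}
\pf
The first two statements are Propositions \ref{den} and \ref{one}.

By reduction theory (cf.\ \cite{Bo}) the automorphism group of $L$ has finitely many orbits on the primitive null vectors and on the vectors of a given nonzero norm, and $m(\al)/|\al|$ is bounded. So we can apply Proposition \ref{asym} with one value of $T$ and finitely many vectors $\gamma$. The binomial coefficient has order $m^{-1-\theta}$, and by (\ref{tY}) the numbers $t$ and $Y$ have order $m/|\al|$ and $|\al|$. This proves the last two statements for $|\al|$ greater than some $R(L)$.

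Only finitely many lattices satisfy $\theta>\theta_0$. Let $R$ be larger than $R_0$ and than the numbers $R(L)$ of these lattices. Then the third statement follows from Proposition \ref{unif}. The vectors with $R\leq|\al|\leq R(L)$ form finitely many orbits and therefore do not affect the fourth.
\eop

By (\ref{rad}) the simple part of a root space is a fraction of order $|\al|^{-\theta}$ of the whole when $m(\al)$ is comparable with $|\al|$. For sublattices of the unimodular lattice we can also decide the short vectors.

\begin{thm}\label{exact}
Let $L$ be a sublattice of $II_{9,1}$ of finite index greater than $1$. Then every element of $L^+$ is a simple root of $G(L)$, with precisely the following exceptions.
\begin{enumerate}
\item
The timelike vectors $\al$ with $m(\al)=1$.
\item
If $L\cong II_{1,1}\oplus D_8$, the vectors conjugate to $(2,2,v_0)$, where $v_0=(2,0,\ldots,0)$.
\end{enumerate}
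\end{thm}
\pf
Let $M=II_{9,1}$ and let $\al\in L^+$ be timelike. By Theorem \ref{sch} and Proposition \ref{sub} we have $s_L(\al)=0$ if and only if $D_M(\al)\subset L$. Suppose that this holds. If there is a null vector $\gamma\in M$ with $(\al,\gamma)=-1$ then $\gamma\in D_M(\al)\subset L$, and we are in the first case. Otherwise Proposition \ref{gen} shows that we are in the second case, because $L\neq M$. Conversely the vectors of the first kind are not simple by Proposition \ref{one}, and those of the second kind are not simple by Propositions \ref{gen} and \ref{sub}.
\eop

\begin{cor}
For an even lattice $L$ of signature $(9,1)$ the following statements are equivalent.
\begin{enumerate}
\item $G(L)$ is the fake monster superalgebra, i.e.\ $L\cong II_{9,1}$.
\item All simple roots of $G(L)$ have norm zero.
\item The norms of the simple roots of $G(L)$ are bounded.
\item The denominator function of $G(L)$ is a meromorphic automorphic form.
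\end{enumerate}
\end{cor}
\pf
The first statement implies the others by Theorem \ref{sch} and \cite{B2}, Example 13.7. If $L$ is not unimodular then all large multiples of a timelike vector are simple roots by Theorem \ref{main}, and the last statement fails by Proposition \ref{notaut}.
\eop

We end with what is left open. We expect that Theorem \ref{exact} holds for every lattice that is not unimodular. By Theorem \ref{main} any further exception has $|\al|<R$. The number $s(\al)$ and the condition $m(\al)=1$ depend only on the finite set $D_L(\al)\cup\{\al\}$ and its inner products. These are integers bounded by $|\al|^2$, and each point of the set is determined by its inner products with at most $10$ others. So for all lattices together only finitely many configurations remain to be examined.

\end{document}
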